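\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{rball}{Theorem~\ref{thm:ball}}
\newtheorem*{rclosed}{Theorem~\ref{thm:closed}}
\newtheorem*{rexamples}{Corollary~\ref{cor:examples}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Hb}{\mathrm{H}_{\mathrm b}}
\newcommand{\Hbr}{\overline{\mathrm{H}}{}_{\mathrm b}}
\newcommand{\EHbr}{\overline{\mathrm{EH}}{}_{\mathrm b}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\tHam}{\widetilde{\mathrm{Ham}}}
\newcommand{\cHam}{\overline{\mathrm{Ham}}}
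\newcommand{\Cal}{\mathrm{Cal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\supp}{\operatorname{supp}}

\title[Higher-degree bounded cohomology of Hamiltonian groups]{Higher-degree bounded cohomology of Hamiltonian groups of simply connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The transfer maps that produce higher-degree bounded classes on conservative transformation groups vanish for simply connected manifolds of dimension above two. We construct such classes from Floer theory instead. For $n\geq2$ the groups of Hamiltonian diffeomorphisms and homeomorphisms of the ball $B^{2n}$ have infinite-dimensional $\EHbr^d$ for every $d\geq2$, $d\neq3$. In the same degrees $\Hbr^d(\Ham(M))$ is infinite-dimensional for $M=S^2\times S^2$ and for certain closed toric manifolds of every even dimension $\geq4$. The odd-degree classes are obtained from a continuum of quasimorphisms by applying the Kalton--Peck map to its Fourier coefficients.
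\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a connected symplectic manifold and $\Ham(M)$ its group of compactly supported Hamiltonian diffeomorphisms, regarded as a discrete group. We write $\Hbr^*$ for reduced and $\EHbr^*$ for exact reduced bounded cohomology, with trivial real coefficients.

Large spaces of higher-degree classes on such groups have so far come from transfers. Following Gambaudo and Ghys \cite{GG}, Brandenbursky and Marcinkowski \cite{BM} transferred classes from $\pi_1(M)$ and found infinitely many in degree $3$. Kimura \cite{Kimura} did the same for surfaces, using braid groups. Nitsche \cite{Nitsche} reached all even degrees, for the disc and for volume-preserving homeomorphisms, by transferring cross products. Recently Brandenbursky \cite{Br} reached all degrees $d\geq2$ for the disc, for closed oriented surfaces, and for manifolds with a suitably large fundamental group. The input is always a free group, whose own bounded cohomology is now known to be non-zero in all degrees $d\geq 2$ \cite{JD}.

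These methods give nothing when $M$ is simply connected and of dimension above two. The ordered configuration spaces of $M$ are then simply connected as well, so the transfers vanish in positive degrees. For such $M$ the derivative provides a few classes, like those of Barge--Ghys \cite{BG} and Shelukhin \cite{Sh}. Floer theory provides the quasimorphisms of Entov and Polterovich \cite{EP}, which sometimes come in infinite families \cite{BEP,Borman,FOOO}. As far as we know, $\Hb^d(\Ham(M))$ has not been shown to be infinite-dimensional for any such $M$ and any $d>2$.

In this article we prove this in all degrees $d\geq4$. Our first result carries the theorems of Nitsche and Brandenbursky on the disc to all dimensions. Let $B^{2n}$ be the open standard ball and $\cHam(B^{2n})$ the $C^0$--closure of $\Ham(B^{2n})$ in the group of compactly supported homeomorphisms.

\begin{rball}
Let $n\geq2$ and let $\Lambda$ be any group with $\Ham(B^{2n})\leq\Lambda\leq\cHam(B^{2n})$. Then $\dim\EHbr^d(\Lambda)=\infty$ for all $d\geq2$, $d\neq3$. For odd $d\geq5$ the classes of seminorm zero in $\Hb^d(\Lambda)$ also form an infinite-dimensional space.
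\end{rball}

The case $d=2$ is due to \cite{BEP,EPP}. For closed manifolds we obtain a general criterion, whose terms are recalled in Section~\ref{sec:proofs}.

\begin{rclosed}
Let $M$ be a closed connected symplectic manifold of dimension $\geq4$, and let $\Phi$ generate a circle action on an open subset of $M$. Assume that uncountably many level sets of $\Phi$ each contain a compact set that is superheavy for some Calabi quasimorphism. Then $\dim\Hbr^d(\Ham(M))=\infty$ for all $d\geq2$, $d\neq3$. The same holds for $\EHbr^d$ if $d$ is odd or $\pi_1(\Ham(M))$ has finite rank. For odd $d\geq5$ the classes of seminorm zero also form an infinite-dimensional space.
\end{rclosed}

\begin{rexamples}
For the monotone $S^2\times S^2$ we have $\dim\EHbr^d(\Ham(S^2\times S^2))=\infty$ for all $d\geq2$, $d\neq3$. For every $n\geq2$ there is a closed toric manifold $Y^{2n}$ with $\dim\Hbr^d(\Ham(Y^{2n}))=\infty$ in the same degrees.
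\end{rexamples}

The proof has a geometric and an algebraic part. The geometric part shows that in dimension $\geq4$ a quasimorphism keeps a definite defect on an \emph{arbitrarily thin} neighborhood of its superheavy level set. This is inspired by Borman's symplectic reduction of quasimorphisms \cite{Borman}. It supplies any finite number of commuting subgroups, with estimates that do not depend on their number. The even degrees then follow by pairing cup products with $\ell^1$--cycles, as in \cite{Loeh,Nitsche}.

The odd degrees are the main difficulty. Both the approach suggested in \cite{Nitsche} and the proof in \cite{Br} start from a class in degree $3$, and here none is available. We instead build classes in degree $5$ directly from quasimorphisms. If $\kappa_R$ and $\kappa'_R$ are the Walsh--Fourier coefficients of two families of defect cocycles, the basic example is
\[
\sum_R\delta\bigl(\kappa_R\log|\kappa_R|\bigr)\cup\kappa'_R .
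\]
Each summand is the coboundary of a bounded cochain, and the sum vanishes on every $\ell^1$--cycle. Nevertheless its class has positive seminorm. The coordinatewise map $t\mapsto t\log|t|$ is that of Kalton and Peck \cite{KP}. Composing it with a Fourier transform is how one constructs non-trivial twisted sums of $c_0$ and $\ell^1$ \cite{CCKY,CS}, and we take this idea from there.

Degree $3$ remains open, see Remark~\ref{rem:three}.

\section{Preliminaries on chains and quasimorphisms}

For a group $\Lambda$ let $C_p(\Lambda)$ be the $\ell^1$--space on the simplices $[g_1|\cdots|g_p]$ of the inhomogeneous bar complex. All chains below are $\ell^1$--chains unless they are called finite. The dual complex consists of the bounded functions $\Lambda^p\to\R$. Its cohomology $\Hb^*(\Lambda)$ carries the quotient seminorm, and dividing by the classes of seminorm zero gives $\Hbr^*(\Lambda)$. Classes of seminorm zero vanish on all cycles. A class is \emph{exact} if it is trivial in ordinary real cohomology or, equivalently, if it vanishes on all finite cycles. The exact classes have image $\EHbr^*(\Lambda)\subset\Hbr^*(\Lambda)$.

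The cup product is $(a\cup a')(g_1,\dots,g_{p+q})=a(g_1,\dots,g_p)\,a'(g_{p+1},\dots,g_{p+q})$. If $A,A'\leq\Lambda$ commute, chains $y\in C_p(A)$ and $y'\in C_q(A')$ have a shuffle product $y\times y'\in C_{p+q}(\Lambda)$. It is associative and satisfies the Leibniz rule and $\|y\times y'\|\leq\binom{p+q}{p}\|y\|\|y'\|$; see \cite{Loeh}. Suppose that the bounded $p$--cochain $a$ vanishes on every tuple with entries in $A\cup A'$ and at least one entry in $A'$. Then only the trivial shuffle contributes to the left side of
\begin{equation}\label{eq:shuffle}
\langle a\cup a',y\times y'\rangle=\langle a,y\rangle\,\langle a',y'\rangle ,
\end{equation}
which therefore holds for every bounded $q$--cochain $a'$.

A homogeneous quasimorphism $\mu$ gives the exact bounded cocycle
\[
\kappa_\mu(g,h)=\mu(gh)-\mu(g)-\mu(h),
\]
whose norm is the \emph{defect} of $\mu$. Since $\mu$ is additive on commuting elements, $\kappa_\mu$ vanishes on commuting pairs and descends to the quotient of $\Lambda$ by any central subgroup.

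\begin{lemma}\label{lem:cycle}
Let $F$ be the free group on $f_1,\dots,f_r$. There is a cycle $z\in C_2(F)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $z$ is the sum of $y=\sum_{i=1}^{r-1}[f_1\cdots f_i|f_{i+1}]$ and an $\ell^1$--combination of simplices $[g|g]$. In particular $\langle\kappa_\mu,z\rangle=\mu(f_1\cdots f_r)-\sum_i\mu(f_i)$ for every homogeneous quasimorphism $\mu$ on $F$.
\item If $\Delta,\iota_1,\iota_2\colon F\to F\times F$ are the diagonal and the two inclusions, then $\Delta_*z-\iota_{1*}z-\iota_{2*}z$ is a boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
Mitsumatsu's operator $T[g]=\sum_{k\geq0}2^{-k-1}[g^{2^k}|g^{2^k}]$ has norm $1$ and satisfies $\partial T=\mathrm{id}$ \cite{Mi}. Hence $z=y-T\partial y$ is a cycle as in (i).

For (ii) write $g'=(g,1)$ and $g''=(1,g)$, and define bounded operators by $P[g]=[g'|g'']$ and
\[
Q[g|h]=[g'|h'|g''h'']-[g'|g''|h'h'']+[g''|h'|h'']-[h'|g''|h'']-T[h']\times[g''].
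\]
We have $\partial(T[h']\times[g''])=[h'|g'']-[g''|h']$. Expanding the other four boundaries gives
\[
\partial Q[g|h]=[g'g''|h'h'']-[g'|h']-[g''|h'']+P\partial[g|h].
\]
Since $\partial z=0$, the chain $Qz$ has the required boundary.
\end{proof}

\section{The classes induced by a localized family}

We first isolate the group-theoretic structure that the geometry will provide.

\begin{definition}\label{def:family}
A \emph{localized family} on a group $\Lambda$ consists of an uncountable set $E\subset\R$, homogeneous quasimorphisms $(\mu_u)_{u\in E}$ with defects at most some constant $D$, a subgroup $\Lambda_I$ for every open interval $I\subset\R$, and an integer $r\geq2$, such that:
\begin{enumerate}[label=(L\arabic*)]
\item $\Lambda_I$ and $\Lambda_{I'}$ commute if $I\cap I'=\emptyset$.
\item $\mu_u$ is a homomorphism on $\Lambda_I$ if $u\notin I$.
\item For every open interval $I$ and every compact interval $J\subset I$ there are $g_1,\dots,g_r\in\Lambda_I$ with $\mu_u(g_1\cdots g_r)-\sum_i\mu_u(g_i)=1$ for all $u\in E\cap J$.
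\end{enumerate}
\end{definition}

It is essential that $r$ and $D$ do not depend on the length of $I$. We fix a localized family and write $\kappa_u=\kappa_{\mu_u}$. The elements in (L3) define a \emph{test homomorphism} $\alpha\colon F\to\Lambda_I$, $f_i\mapsto g_i$, for the pair $J\subset I$. By Lemma~\ref{lem:cycle} it satisfies
\begin{equation}\label{eq:test}
\langle\kappa_u,\alpha_*z\rangle=1\quad(u\in E\cap J),\qquad\langle\kappa_u,\alpha_*z\rangle=0\quad(u\in E\setminus I).
\end{equation}

Suppose that $A'$ is generated by groups $\Lambda_I$ for finitely many pairwise disjoint intervals, none of which contains $u$. Then $\mu_u$ is a homomorphism on $A'$ by (L1) and (L2). So $\kappa_u$ satisfies the hypothesis of \eqref{eq:shuffle} for every $A$ that commutes with $A'$. All our uses of \eqref{eq:shuffle} are justified in this way.

All but countably many points of $E$ are condensation points. Given $m\geq0$, we can therefore fix pairwise disjoint open intervals $I,I',I_1,\dots,I_m$, each containing uncountably many points of $E$. Pick $v_i\in E\cap I_i$ and test homomorphisms $\alpha_i$ for $\{v_i\}\subset I_i$, and put
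\[
\Pi=\kappa_{v_1}\cup\dots\cup\kappa_{v_m},\qquad Y=\alpha_{1*}z\times\dots\times\alpha_{m*}z .
\]
Then $Y$ is a cycle and $\langle\Pi,Y\rangle=1$ by \eqref{eq:shuffle}. For $m=0$ both factors are omitted. They only serve to raise the degree by $2m$.

\subsection*{Fourier coefficients}
For every finite word $w$ in the alphabet $\{1,2,3,4\}$ choose a compact interval $J_w\subset I$ that contains uncountably many points of $E$, in such a way that $J_{w1},\dots,J_{w4}$ are disjoint subintervals of $J_w$. This is again possible by using condensation points. Pick $u_w\in E\cap J_w$.

With the uniform probability measure, $L^2(\{1,2,3,4\})$ has the orthonormal bases
\begin{align*}
\mathcal A&=\{(1,1,1,1),\ (1,1,-1,-1),\ (1,-1,1,-1),\ (1,-1,-1,1)\},\\
\mathcal B&=\{(-1,1,1,1),\ (1,-1,1,1),\ (1,1,-1,1),\ (1,1,1,-1)\}.
\end{align*}
Every inner product of an element of $\mathcal A$ with an element of $\mathcal B$ is $\pm\frac12$.

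A \emph{Walsh function} is a sequence $R=(R_1,R_2,\dots)$ in $\mathcal A$ whose terms are eventually $(1,1,1,1)$. We evaluate it on words by $R(w)=\prod_{i\leq|w|}R_i(w_i)$. Fix a non-principal ultrafilter $\mathfrak u$ on $\mathbb N$, and for bounded $\xi\colon E\to\R$ define
\[
\widehat\xi(R)=\lim_{k\to\mathfrak u}\ 4^{-k}\sum_{|w|=k}\xi(u_w)R(w).
\]
Finitely many Walsh functions are orthonormal on the words of length $k$ once $k$ is large, so $\sum_R\widehat\xi(R)^2\leq\|\xi\|_\infty^2$. If $x$ is a function on the words of length $k$ and $\xi=x(w)$ on each $E\cap J_w$, then $\widehat\xi$ depends only on $x$, and we denote it by $\widehat x$. It lists the coefficients of $x$ in the basis $\mathcal A^{\otimes k}$ and is zero on all other $R$.

Let $\kappa_R(g,h)$ be the $R$--th coefficient of the function $u\mapsto\kappa_u(g,h)$. By linearity $\kappa_R$ is a cocycle, and
\begin{equation}\label{eq:bessel}
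\sum_R\kappa_R(g,h)^2\leq D^2\qquad(g,h\in\Lambda).
\end{equation}
It vanishes on every pair on which all $\kappa_u$, $u\in E\cap I$, vanish. The same construction inside $I'$ gives intervals $J'_w$ and cocycles $\kappa'_R$.

\subsection*{The twisted cocycles}
For an $L$--Lipschitz function $\psi\colon\R\to\R$ let
\[
\theta(t)=t\,\psi(-\log_2|t|),\qquad\theta(0)=0 .
\]
This function is odd and continuous, and it satisfies the Kalton--Peck estimate
\begin{equation}\label{eq:KP}
\Bigl|\sum_{i=1}^p\theta(t_i)\Bigr|\leq pL\sum_{i=1}^p|t_i|\qquad\text{whenever }t_1+\dots+t_p=0 .
\end{equation}
Indeed, put $s=\sum|t_i|$, discard the terms with $t_i=0$, and subtract $\psi(-\log_2s)\sum t_i=0$. The $i$--th term then has absolute value at most $L|t_i|\log_2(s/|t_i|)\leq Ls$.

We define bounded cochains $b_R$ of degree $2m+4$, and a series of degree $2m+5$, by
\[
b_R=(\theta\circ\kappa_R)\cup\kappa'_R\cup\Pi,\qquad c_\psi=\sum_R\delta b_R .
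\]

\begin{lemma}\label{lem:cocycle}
The series converges pointwise to an exact bounded cocycle $c_\psi$, which is linear in $\psi$ and satisfies $\|c_\psi\|\leq16LD^{m+2}$. For every chain $X$,
\begin{equation}\label{eq:stokes}
\langle c_\psi,X\rangle=\sum_R\langle b_R,\partial X\rangle .
\end{equation}
If $\psi$ is bounded, then $[c_\psi]=0$ in bounded cohomology. All of this also holds on the quotient of $\Lambda$ by a central subgroup.
\end{lemma}

\begin{proof}
We have $\delta b_R=\delta(\theta\circ\kappa_R)\cup\kappa'_R\cup\Pi$. Let $\sigma$ be a $3$--simplex with faces $\sigma_0,\dots,\sigma_3$. Since $\sum(-1)^i\kappa_R(\sigma_i)=0$, estimate \eqref{eq:KP} gives
\[
|\delta(\theta\circ\kappa_R)(\sigma)|\leq4L\sum_i|\kappa_R(\sigma_i)| .
\]
By \eqref{eq:bessel} the right side has $\ell^2$--norm at most $16LD$ as a function of $R$. The Cauchy--Schwarz inequality yields $\sum_R|\delta b_R|\leq16LD^{m+2}$ pointwise. Hence $c_\psi$ is a bounded cocycle, and \eqref{eq:stokes} follows from Fubini's theorem. In particular $c_\psi$ vanishes on all cycles, so it is exact.

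If $\psi$ is bounded, then $\sum_R|b_R|\leq\|\psi\|_\infty D^{m+2}$ pointwise, and $\sum_Rb_R$ is a bounded primitive. The last claim holds because every $\kappa_u$ descends to central quotients.
\end{proof}

Since no cycle detects $c_\psi$, we test it on long chains with short boundary.

\begin{lemma}\label{lem:detect}
There are a constant $C$ and chains $X_k\in C_{2m+5}(\Lambda)$, $k\geq1$, such that for every $L$--Lipschitz function $\psi$
\[
\|X_k\|\leq Ck,\qquad\|\partial X_k\|\leq C,\qquad\bigl|\langle c_\psi,X_k\rangle-\psi(k)+\psi(0)\bigr|\leq CL .
\]
\end{lemma}

\begin{proof}
Fix $k$ and let $W$ be the set of words of length $k$. All constants below depend only on $r$, $D$ and $m$.

\textbf{1)} \emph{A cycle for every sign pattern.}
Choose pairwise disjoint open intervals $I_w$ with $J_w\subset I_w\subset I$, and test homomorphisms $\alpha_w$ for $J_w\subset I_w$, where $w\in W$. Let $A$ be the group generated by the $\Lambda_{I_w}$. For $S\subset W$ the product $\alpha_S=\prod_{w\in S}\alpha_w$ is a homomorphism $F\to A$ by (L1). Put $z_S=\alpha_{S*}z$, and for $x\colon W\to\{\pm1\}$ put
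\[
z_x=z_{\{x=1\}}-z_{\{x=-1\}} .
\]
Then $\|z_x\|\leq2\|z\|$. Since $\mu_u\circ\alpha_S=\sum_{w\in S}\mu_u\circ\alpha_w$, equation \eqref{eq:test} gives $\langle\kappa_u,z_x\rangle=x(w)$ for $u\in E\cap J_w$. Therefore
\begin{equation}\label{eq:coeff}
\langle\kappa_R,z_x\rangle=\widehat x(R).
\end{equation}
In the same way we obtain from $I'$ a group $A'$ and cycles $z'_x$ with $\langle\kappa'_R,z'_x\rangle=\widehat x(R)$.

Write $y_1\sim y_2$ if $y_1-y_2$ bounds a chain in $C_3(A)$ whose norm is at most a constant. For disjoint $S_1,S_2$ the homomorphisms $\alpha_{S_1},\alpha_{S_2}$ combine to a homomorphism $F\times F\to A$ that restricts to $\alpha_{S_1\cup S_2}$ on the diagonal. Lemma~\ref{lem:cycle}(ii) gives $z_{S_1\cup S_2}\sim z_{S_1}+z_{S_2}$, and in particular $z_\emptyset\sim0$.

Now let $x',x_1,\dots,x_4$ be sign patterns with $x'=\sum t_ix_i$ and $|t_i|=\frac12$. They are all constant on the pieces $S$ of a partition of $W$ into at most $16$ sets. For each pattern $x$ among the five we get $z_x\sim\sum_Sx(S)z_S$. It follows that
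\begin{equation}\label{eq:relation}
z_{x'}\sim\sum_it_iz_{x_i}.
\end{equation}
The analogous statement holds for the cycles $z'_x$, with fillings in $C_3(A')$.

\textbf{2)} \emph{Changing the basis one letter at a time.}
For $0\leq j\leq k$ let $\mathcal B_j=\mathcal B^{\otimes j}\otimes\mathcal A^{\otimes(k-j)}$. This is an orthonormal basis of $L^2(W)$ consisting of sign patterns. Define cycles of bounded norm by
\[
Z_j=4^{-k}\sum_{x\in\mathcal B_j}z_x\times z'_x .
\]
For $x\in\mathcal B_j$ and $x'\in\mathcal B_{j+1}$ let $t_{x'x}$ be their inner product. Then $x'=\sum_xt_{x'x}x$ and $x=\sum_{x'}t_{x'x}x'$, and each of these sums has exactly four non-zero coefficients, all equal to $\pm\frac12$. By \eqref{eq:relation} there are $3$--chains $y_{x'}$ in $A$ and $y'_x$ in $A'$, of bounded norm, with
\[
\partial y_{x'}=z_{x'}-\sum_xt_{x'x}z_x,\qquad\partial y'_x=z'_x-\sum_{x'}t_{x'x}z'_{x'} .
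\]
The chain
\[
V_j=4^{-k}\Bigl(\sum_{x'\in\mathcal B_{j+1}}y_{x'}\times z'_{x'}-\sum_{x\in\mathcal B_j}z_x\times y'_x\Bigr)
\]
has bounded norm. In its boundary the two copies of $\sum t_{x'x}\,z_x\times z'_{x'}$ cancel, so $\partial V_j=Z_{j+1}-Z_j$. Hence
\[
X_k=(V_0+\dots+V_{k-1})\times Y
\]
has boundary $(Z_k-Z_0)\times Y$ and satisfies the first two inequalities.

\textbf{3)} \emph{Evaluation.}
Let $x\in\mathcal B_j$. We apply \eqref{eq:shuffle} first to $\theta\circ\kappa_R$, which vanishes wherever $\kappa_R$ does, and then to $\kappa'_R$. This gives
\[
\langle b_R,z_x\times z'_x\times Y\rangle=\langle\theta\circ\kappa_R,z_x\rangle\,\widehat x(R).
\]
By Lemma~\ref{lem:cycle}(i), $z_x$ is a signed sum of $2r-2$ simplices $\sigma_l$, plus a combination of simplices $[g|g]$ on which $\kappa_R$ and $\theta\circ\kappa_R$ vanish. So \eqref{eq:coeff} and \eqref{eq:KP} show that $\varepsilon(R)=\langle\theta\circ\kappa_R,z_x\rangle-\theta(\widehat x(R))$ satisfies
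\[
|\varepsilon(R)|\leq2rL\Bigl(|\widehat x(R)|+\sum_l|\kappa_R(\sigma_l)|\Bigr).
\]
Since $\|\widehat x\|_2=1$, it follows from \eqref{eq:bessel} that $\|\varepsilon\|_2\leq2rL(1+2rD)$.

The vector $\widehat x$ has exactly $4^j$ non-zero entries, all equal to $\pm2^{-j}$. Thus $\sum_R\theta(\widehat x(R))\,\widehat x(R)=\psi(j)$. By the Cauchy--Schwarz inequality and by averaging over $x\in\mathcal B_j$,
\[
\Bigl|\sum_R\langle b_R,Z_j\times Y\rangle-\psi(j)\Bigr|\leq2rL(1+2rD).
\]
The cases $j=k$ and $j=0$, together with \eqref{eq:stokes}, give the third inequality.
\end{proof}

\begin{proposition}\label{prop:algebra}
Let $\Lambda$ carry a localized family and let $N\leq\Lambda$ be central.
\begin{enumerate}[label=(\roman*)]
\item For even $d\geq2$ the space $\Hbr^d(\Lambda/N)$ is infinite-dimensional. So is $\EHbr^d(\Lambda/N)$ if $N$ has finite rank.
\item For odd $d\geq5$ the space $\EHbr^d(\Lambda/N)$ is infinite-dimensional, and so is the space of classes of seminorm zero in $\Hb^d(\Lambda/N)$.
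\end{enumerate}
\end{proposition}

\begin{proof}
All our cocycles are defined on $\Lambda/N$, and pulling back does not increase seminorms. So lower bounds may be checked on $\Lambda$.

\textbf{i)} Let $d=2m+2$. Given distinct $u_1,\dots,u_p\in E\cap I$, surround them by disjoint open subintervals of $I$ and choose test homomorphisms $\beta_1,\dots,\beta_p$. By \eqref{eq:shuffle} and \eqref{eq:test}, the matrix with entries $\langle\kappa_{u_i}\cup\Pi,\beta_{j*}z\times Y\rangle$ is the identity. Thus the classes $[\kappa_u\cup\Pi]$, $u\in E\cap I$, are linearly independent in $\Hbr^d$.

If $N$ has finite rank, then $\mathrm{Hom}(N,\R)$ is finite-dimensional. Hence the linear combinations $\mu$ of these $\mu_u$ that vanish on $N$ form a subspace of finite codimension. They descend to $\Lambda/N$, so that $\kappa_\mu\cup\Pi$ is exact there.

\textbf{ii)} Let $d=2m+5$. If $c_\psi=\delta b+e$ with $b$ and $e$ bounded, then Lemma~\ref{lem:detect} gives
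\[
|\psi(k)-\psi(0)|\leq CL+C\|b\|+Ck\|e\|\qquad(k\geq1).
\]
Consequently $[c_\psi]\neq0$ whenever the sequence $\psi(k)$ is unbounded, and
\begin{equation}\label{eq:lower}
\|[c_\psi]\|\geq C^{-1}\limsup_{k\to\infty}\frac{|\psi(k)|}{k}.
\end{equation}

For $s>0$ consider the Lipschitz function that equals $t\sin(s\log t)$ for $t\geq1$ and $0$ for $t\leq 1$. A non-trivial linear combination $\psi$ of these has the form $tP(\log t)$ for $t\geq 1$, where $P$ is a non-zero trigonometric polynomial. The mean value of $P^2$ is positive, so $\limsup_{t\to\infty}|\psi(t)|/t>0$. Since $\psi$ is Lipschitz, the same holds along the integers. By \eqref{eq:lower} we obtain infinitely many independent classes in $\EHbr^d$.

Finally, let $\psi$ be a non-trivial linear combination of the functions $\max(t,1)^s$ with $0<s<1$. Then $\psi(k)$ is unbounded, so $[c_\psi]\neq0$. On the other hand, $\psi$ is the sum of the bounded function $\psi(\min(t,t_0))$ and a function whose Lipschitz constant tends to $0$ as $t_0\to\infty$. By Lemma~\ref{lem:cocycle} the class $[c_\psi]$ has seminorm zero on $\Lambda/N$.
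\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n$ without boundary. A compactly supported Hamiltonian $H\colon[0,1]\times M\to\R$ has a flow $\phi_H^t$, which represents an element $\phi_H$ of the universal cover $\tHam(M)$. We put
\[
\Cal(H)=\int_0^1\!\!\int_MH_t\,\omega^n\,dt .
\]
The product $\phi_H\phi_G$ is generated by $H_t+G_t\circ(\phi_H^t)^{-1}$, and $\phi_H^{-1}\phi_G$ is generated by $(G_t-H_t)\circ\phi_H^t$. A set is \emph{displaceable} if some element of $\Ham(M)$ moves it off its closure.

\begin{definition}\label{def:concentrated}
A homogeneous quasimorphism $\mu$ on $\tHam(M)$ is \emph{concentrated on} a compact set $K$ if there is $\lambda\in\R$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\mu(\phi_H)=a+\lambda\Cal(H)$ whenever all $H_t$ equal the constant $a$ on a fixed neighborhood of $K$;
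\item $\mu(\phi_H)=\lambda\Cal(H)$ whenever $H$ is supported in a displaceable open set.
\end{enumerate}
\end{definition}

Suppose that $M$ is closed. A \emph{Calabi quasimorphism} is a homogeneous quasimorphism with $\mu(\phi_H)=\Cal(H)$ for all $H$ supported in a displaceable open set. We call a compact set $K$ \emph{superheavy} for $\mu$ if this equation also holds for all $H$ supported in $M\setminus K$. For stable quasimorphisms, which include all those cited below, this is equivalent to the usual definition \cite[Proposition~1.7]{Borman}. Applying the equation to $H-a$ shows that $-\mu/\vol(M)$ is concentrated on $K$, where $\vol(M)=\int_M\omega^n$.

The following lemma is the geometric part of the argument.

\begin{lemma}\label{lem:geometry}
Assume that:
\begin{enumerate}
\item $\dim M\geq4$, and $\Phi\colon U\to\R$ generates a circle action, of any period, on an open set $U\subset M$.
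\item For every $u$ in an uncountable set $E_0\subset\R$ there is a homogeneous quasimorphism $\mu_u$ on $\tHam(M)$ that is concentrated on a compact set $K_u\subset\Phi^{-1}(u)$.
\end{enumerate}
Then there are an uncountable $E\subset E_0$ and $\tau>0$ such that $(\mu_u/\tau)_{u\in E}$ is a localized family on $\tHam(M)$.
\end{lemma}

\begin{proof}
\textbf{1)} Every orbit $O$ is displaceable. To see this, choose compactly supported functions $h_1,\dots,h_p$ whose Hamiltonian vector fields span $TM$ along $O$. The map $(s,x)\mapsto\phi^1_{\sum s_ih_i}(x)$ on $\R^p\times O$ is a submersion for small $s$. So for generic small $s$ it maps $O$ transversely to $O$. As $2\dim O\leq2<\dim M$, the image is disjoint from $O$.

Thus $U$ is covered by invariant displaceable open sets. By averaging over the circle we obtain a locally finite partition of unity $(\chi_i)_{i\geq1}$ on $U$ by invariant functions, where $\chi_i$ has compact support in a displaceable open set $U_i\subset U$. Let $\rho_i=\chi_1+\dots+\chi_i$ and $\rho_0=0$.

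For each $u$ there is $r\geq2$ with $\rho_r=1$ near $K_u$. Since $E_0$ is uncountable, there is an uncountable subset $E$ on which one value of $r$ works and the defects are uniformly bounded. Choose $\tau>0$ so small that
\begin{equation}\label{eq:tau}
\phi^s_{\rho_{i-1}}(\supp\chi_i)\subset U_i\qquad(|s|\leq\tau,\ 1\leq i\leq r).
\end{equation}

\textbf{2)} Let $\Lambda_I$ consist of all $\phi_H$ such that $H$ has compact support in $\Phi^{-1}(I)$. This is a subgroup. Isotopies with disjoint supports commute, which gives (L1). If $u\notin I$, these Hamiltonians vanish near $K_u$. Then $\mu_u(\phi_H)=\lambda_u\Cal(H)$ by (a), and (L2) follows from the product formula.

\textbf{3)} Given $J\subset I$, choose a smooth function $e\colon\R\to[0,\tau]$ that has compact support in $I$ and equals $\tau$ near $J$. Define
\[
H_i=(e\circ\Phi)\,\rho_i,\qquad g_i=\phi_{H_{i-1}}^{-1}\phi_{H_i}\in\Lambda_I .
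\]
Then $g_1\cdots g_r=\phi_{H_r}$, and $g_i$ is generated by
\[
G_{i,t}=\bigl((e\circ\Phi)\chi_i\bigr)\circ\phi^t_{H_{i-1}} .
\]

The derivative of $e$ may be very large, but it only produces motion along the circle orbits. Indeed, the Hamiltonian vector field of $H_{i-1}$ is
\[
(e\circ\Phi)\,X_{\rho_{i-1}}+(e'\circ\Phi)\,\rho_{i-1}\,X_\Phi .
\]
The fields $X_{\rho_{i-1}}$ and $X_\Phi$ commute, and both preserve $\Phi$ and $\rho_{i-1}$. Hence $\phi^t_{H_{i-1}}(x)$ lies on the circle orbit of $\phi^s_{\rho_{i-1}}(x)$, where $s=t\,e(\Phi(x))\in[0,\tau]$. Since $\supp\chi_i$ is invariant, \eqref{eq:tau} shows that $G_i$ is supported in a compact subset of $U_i$. By (b),
\[
\mu_u(g_i)=\lambda_u\Cal(G_i)=\lambda_u\bigl(\Cal(H_i)-\Cal(H_{i-1})\bigr).
\]

For $u\in E\cap J$ we have $H_r=\tau$ near $K_u$, so (a) gives $\mu_u(g_1\cdots g_r)=\tau+\lambda_u\Cal(H_r)$. Therefore
\[
\mu_u(g_1\cdots g_r)-\sum_i\mu_u(g_i)=\tau ,
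\]
which is (L3) for the family $\mu_u/\tau$.
\end{proof}

\begin{theorem}\label{thm:ball}
Let $n\geq2$ and let $\Lambda$ be any group with $\Ham(B^{2n})\leq\Lambda\leq\cHam(B^{2n})$. Then $\dim\EHbr^d(\Lambda)=\infty$ for all $d\geq2$, $d\neq3$. For odd $d\geq5$ the classes of seminorm zero in $\Hb^d(\Lambda)$ also form an infinite-dimensional space.
\end{theorem}

\begin{proof}
By scaling we may take $B=B^{2n}=\{\Phi<1\}\subset\mathbb C^n$, where $\Phi(\zeta)=\pi|\zeta|^2$. This function generates a circle action on $B$.

\textbf{1)} We use the quasimorphisms of Biran, Entov and Polterovich \cite{BEP}. Identify $B$ with the complement of a hyperplane in $\CP^n$. There is a Calabi quasimorphism $\mu$ on $\tHam(\CP^n)$ that descends to $\Ham(\CP^n)$ \cite{EP}, and the Clifford torus $\{\pi|\zeta_i|^2=\frac1{n+1}\text{ for all }i\}$ is superheavy for it \cite{BEP,EP2}.

For $u\in(\frac n{n+1},1)$ put $s=\frac n{(n+1)u}<1$. The embedding $B\to\CP^n$, $\zeta\mapsto\sqrt s\,\zeta$, is conformally symplectic. It induces a homomorphism $\Ham(B)\to\Ham(\CP^n)$ that replaces a Hamiltonian $H(\zeta)$ by $sH(\zeta/\sqrt s)$. Let $\mu_u$ be the pullback of $-\mu/(s\vol(\CP^n))$. Viewed on $\tHam(B)$, it is concentrated on the preimage of the Clifford torus,
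\[
K_u=\{\pi|\zeta_i|^2=u/n\text{ for all }i\}\subset\Phi^{-1}(u).
\]
Lemma~\ref{lem:geometry} gives a localized family on $\tHam(B)$. Its quasimorphisms descend to $\Ham(B)$, so we obtain a localized family on $\Ham(B)$ by taking the images of the subgroups.

\textbf{2)} On $\Ham(B)$ the Calabi invariant is a well-defined homomorphism. Replacing $\mu_u$ by $\eta_u=\mu_u-\lambda_u\Cal$ therefore affects neither the defects nor (L2) and (L3). Because $s<1$, the quasimorphism $\eta_u$ is defined by the same formula on the Hamiltonian group of a strictly larger concentric ball. There it vanishes on $\Ham(V)$ for every displaceable open set $V$.

Entov, Polterovich and Py show that the restriction of such a quasimorphism to $\Ham(B)$ is $C^0$--continuous \cite[Section~2]{EPP}, and that it extends to a continuous homogeneous quasimorphism on $\cHam(B)$ \cite[Proposition~1.4]{EPP}. By continuity the extension has the same defect.

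\textbf{3)} The restrictions of these extensions to $\Lambda$, with the same subgroups $\Lambda_I\leq\Ham(B)$, give a localized family on $\Lambda$. Now apply Proposition~\ref{prop:algebra} with $N$ trivial.
\end{proof}

\begin{theorem}\label{thm:closed}
Let $M$ be a closed connected symplectic manifold of dimension $\geq4$, and let $\Phi$ generate a circle action on an open subset of $M$. Assume that uncountably many level sets of $\Phi$ each contain a compact set that is superheavy for some Calabi quasimorphism. Then $\dim\Hbr^d(\Ham(M))=\infty$ for all $d\geq2$, $d\neq3$. The same holds for $\EHbr^d$ if $d$ is odd or $\pi_1(\Ham(M))$ has finite rank. For odd $d\geq5$ the classes of seminorm zero also form an infinite-dimensional space.
\end{theorem}

\begin{proof}
After multiplication by $-1/\vol(M)$ the quasimorphisms are concentrated on their superheavy sets. Lemma~\ref{lem:geometry} gives a localized family on $\tHam(M)$. Apply Proposition~\ref{prop:algebra} with the central subgroup $N=\pi_1(\Ham(M))$.
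\end{proof}

\begin{corollary}\label{cor:examples}
For the monotone $S^2\times S^2$ we have $\dim\EHbr^d(\Ham(S^2\times S^2))=\infty$ for all $d\geq2$, $d\neq3$. For every $n\geq2$ there is a closed toric manifold $Y^{2n}$ with $\dim\Hbr^d(\Ham(Y^{2n}))=\infty$ in the same degrees.
\end{corollary}

\begin{proof}
Fukaya, Oh, Ohta and Ono \cite[Section~23]{FOOO} construct a continuum of Lagrangian tori in $S^2\times S^2$, each superheavy for a Calabi quasimorphism. In the description of Oakley and Usher \cite{OU}, with $S^2\subset\R^3$, they lie in distinct level sets of $\Phi(v,w)=|v+w|$. On the complement of the antidiagonal this function generates a circle action, namely the rotation of $v$ and $w$ about $v+w$. Moreover, $\pi_1(\Ham(S^2\times S^2))$ is finite by \cite{Gromov}. So Theorem~\ref{thm:closed} applies, including the statement on exact classes.

Let $Y^{2n}$ be the toric blow-up of $\CP^n$ at a point and along a subspace of complex codimension two that is considered in \cite[Theorem~1.2]{Borman}. It depends on a parameter $0<\alpha<\frac1{n+1}$. By that theorem, for every $0<t<\frac{1-(n+1)\alpha}2$ the moment fibre over $(\alpha+t,\alpha,\dots,\alpha)$ is superheavy for a stable homogeneous quasimorphism. These are reductions of Entov--Polterovich quasimorphisms, so they are Calabi by \cite[Theorem~1.1]{Borman}. Apply Theorem~\ref{thm:closed} to the first component of the moment map.
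\end{proof}

\begin{remark}\label{rem:three}
We do not know whether $\Hb^3(\Ham(B^{2n}))$ is non-zero for $n\geq2$. The analogue of $c_\psi$ in degree $3$ would be $\delta(\Theta\circ\kappa)$, where $\kappa=(\kappa_u)_{u\in E}$ and $\Theta$ is a quasi-linear functional on $\ell^\infty(E)$. By the theorem of Kalton and Roberts \cite{KR}, every such $\Theta$ differs from a linear functional by a function that is bounded on the unit ball. So all these classes are trivial, and degree $3$ requires a different idea.
\end{remark}

\end{document}
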